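\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notn}{Notation}

\newcommand{\defbold}{\textbf}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}{\overline}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\triv}{\{1\}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}

\begin{document}

\title{Distal and equicontinuous actions on coset spaces in arbitrary locally compact groups}
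\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a locally compact group, let $H$ be an equicontinuously generated group of automorphisms of $G$ and let $K$ be a closed $H$-invariant subgroup. For totally disconnected $G$, Reid proved that distality and equicontinuity of $H$ near the trivial coset of $G/K$ are equivalent, and hold exactly when $K$ contains the discrete residual. We extend this theorem to all locally compact groups. Every distal action is polynomially equicontinuous near the trivial coset, and is approximated there by actions on homogeneous spaces of Lie groups with eigenvalues of modulus one. The discrete residual is replaced by two subgroups with open normalizer, one governing distality and the other equicontinuity. We also show that equicontinuity at the trivial coset alone implies equicontinuity on a neighbourhood, which strengthens Reid's theorem in the totally disconnected case. As an application, we obtain the Mautner phenomenon for every compactly generated subgroup of a locally compact group.
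\end{abstract}

\tableofcontents

\section{Introduction}

Distal groups of automorphisms are well understood at the two ends of the theory of locally compact groups. On a connected Lie group, Abels showed that distality amounts to all eigenvalues having modulus $1$ (see \cite{AbelsAffine}, \cite{AbelsLie} and \cite{CG}). For a totally disconnected, locally compact (t.d.l.c.) group $G$, the main theorem of Reid's article \cite{Reid} deals with all coset spaces $G/K$ at once. It applies when $H \le \Aut(G)$ is \defbold{equicontinuously generated}, that is, generated by an equicontinuous set $S$ with $1 \in S = S\inv$; compactly generated groups are the basic example. Reid shows that $H$ is distal near the trivial coset if and only if it is equicontinuous there, if and only if $K$ contains the intersection $\Res_G(H)$ of the open $H$-invariant subgroups.

In this article we remove the hypothesis that $G$ is totally disconnected. The statement has to change, since a shear of $\bR^2$ is distal but not equicontinuous, and a connected group has no proper open subgroups. The following subgroups take the place of the open ones.

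\begin{defn}
A closed subgroup $L$ of a locally compact group $G$ is \defbold{co-Lie} if $\N_G(L)$ is open and $Q_L := \N_G(L)/L$ is a Lie group. If $L$ is $H$-invariant, then $H$ acts on the Lie algebra $\mf{q}_L$ of $Q_L$. An $H$-invariant co-Lie subgroup is \defbold{neutral} if all eigenvalues of this action have modulus $1$, and \defbold{bounded} if $H$ has bounded image in $\mathrm{End}(\mf{q}_L)$. We write
\[
\Lambda_G(H) \le D_G(H) \le M_G(H)
\]
for the intersections of the $H$-invariant co-Lie subgroups, of the neutral subgroups and of the bounded subgroups respectively.
\end{defn}

To measure a failure of equicontinuity without a metric, we regard an element as small if many of its powers stay near the identity. For $W \subseteq G$ and $m \ge 1$, put
\[
W_{[m]} = \{w \in G \mid w^j \in W \text{ for all integers } 1 \le j \le m\}.
\]

\begin{defn}
Let $K$ be a closed $H$-invariant subgroup and let $o \in G/K$ be the trivial coset. Below, $U$ and $W$ denote identity neighbourhoods in $G$.
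\begin{enumerate}[(a)]
\item $H$ is \defbold{equicontinuous at} $y \in G/K$ if for every $U$ there is $W$ such that $h(wy) \in Uh(y)$ for all $h \in H$ and $w \in W$. It is \defbold{distal at} $y$ if there is no $y' \ne y$ such that the $H$-orbit of $(y,y')$ accumulates on the diagonal. As in \cite{Reid}, the prefix `$1$-' means that the property holds at $o$, and `N-' that it holds throughout a neighbourhood of $o$.
\item $H$ is \defbold{polynomially equicontinuous} on $\Omega \subseteq G/K$ if for every $U$ there are $W$ and $d \ge 0$ such that $h(wy) \in Uh(y)$ whenever $y \in \Omega$, $n \ge 1$, $h \in S^n$ and $w \in W_{[n^d]}$.
\item $H$ is \defbold{subexponentially $1$-equicontinuous} if for every $U$ and every $\lambda > 1$ there is $W$ such that $h(W_{[\lambda^n]}) \subseteq UK$ whenever $n \ge 1$ and $h \in S^n$.
\item The action is \defbold{non-attracting} if $o$ has an open neighbourhood $\Omega$ with the following property: if $Z \subseteq \Omega$ is compact and $H$-invariant, and $\ol{Hy}$ meets $Z$, then $y \in Z$.
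\end{enumerate}
\end{defn}

Every N-distal action is non-attracting (Lemma~\ref{lem:ellis}).

\begin{thmintro}[See \S\ref{sec:proofA}]\label{thm:A}
Let $G$ be a locally compact group, let $H \le \Aut(G)$ be equicontinuously generated and let $K$ be a closed $H$-invariant subgroup. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $H$ is polynomially equicontinuous on a neighbourhood of $o$ in $G/K$;
\item $H$ is subexponentially $1$-equicontinuous on $G/K$;
\item $H$ acts distally on $G/K_0$ for some closed $H$-invariant $K_0 \le K$;
\item the action on $G/K_0$ is non-attracting for some closed $H$-invariant $K_0 \le K$;
\item for every identity neighbourhood $U$, the set $UK$ contains a neutral subgroup;
\item $K \ge D_G(H)$.
\end{enumerate}
Moreover, $D_G(H)$ has open normalizer and $H$ acts distally on $G/D_G(H)$.
\end{thmintro}

In particular, (i), (v) and (vi) hold whenever $H$ acts N-distally on $G/K$. If $G$ is totally disconnected, then the co-Lie subgroups are the open subgroups, all three residuals equal $\Res_G(H)$, and $W_{[m]} = W$ for every compact open subgroup $W$. So (i) gives N-equicontinuity, and we recover the main theorem of \cite{Reid}. In general the polynomial loss in (i), the passage to $K_0$ and the hypothesis on $H$ are all needed (Example~\ref{ex}).

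Genuine equicontinuity is governed by the larger residual.

\begin{thmintro}[See \S\ref{sec:proofB}]\label{thm:B}
For $G$, $H$ and $K$ as in Theorem~\ref{thm:A}, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $H$ is N-equicontinuous on $G/K$;
\item $H$ is $1$-equicontinuous on $G/K$;
\item for every identity neighbourhood $U$, the set $UK$ contains a bounded subgroup;
\item $K \ge M_G(H)$.
\end{enumerate}
Moreover, $M_G(H)$ has open normalizer.
\end{thmintro}

Condition (ii) does not appear in Reid's main theorem. For t.d.l.c.\ groups, its equivalence with (i) is obtained in \cite{Reid} under the additional assumption that $K$ is itself $1$-equicontinuous on $G/K$.

The two theorems have consequences for actions on spaces that are not homogeneous.

\begin{thmintro}[See \S\ref{sec:mautner}]\label{thm:C}
Let $H$ be a compactly generated subgroup of a locally compact group $G$, acting on $G$ by conjugation, and let $G$ act continuously on a Hausdorff space $X$.
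\begin{enumerate}[(i)]
\item If $X$ is a metric space and $G$ acts by isometries, then every point fixed by $H$ is fixed by $M_G(H)$.
\item If $Z \subseteq X$ is compact and $H$-invariant, and $H$ is distal at every point of a neighbourhood of $Z$, then $D_G(H)$ fixes $Z$ pointwise.
\end{enumerate}
\end{thmintro}

Thus in any unitary representation, the $H$-fixed vectors are fixed by a subgroup $M$ such that $\N_G(M)$ is open and $H$ is equicontinuous on $\N_G(M)/M$. This is the form of the Mautner phenomenon that Moore \cite{Moore} established for Lie groups; for $p$-adic Lie groups and $S$-algebraic groups, see \cite{Wang} and \cite[\S5]{BFGW}.

For $K = \triv$, Theorem~\ref{thm:A} is an equivariant Gleason--Yamabe theorem (Corollary~\ref{cor:GY}). The closest earlier results on general locally compact groups concern this case. Palit and Shah \cite[Theorem~2.1]{PS} proved that a compactly generated group acting distally on itself is Lie projective. Raja and Shah \cite[Corollary~3.7]{RS} obtained invariant Lie approximations for distal actions of generalized $\ol{FC}$-groups on Lie projective groups. These arguments begin by passing to $G/G^\circ$ to find an invariant almost connected open subgroup. In our setting the action on $G$ need not be distal, and such a subgroup need not exist.

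Several of our tools are adapted from earlier work. Lemma~\ref{lem:escape} is a form of the argument of Auslander, Glasner and Weiss \cite{AGW}, as developed in \cite{ReidEqui}. Proposition~\ref{prop:approx} corresponds to the stable residual property of \cite{Reid}, and is related to the treatment of filtering families of normal subgroups in \cite{CM}. The normalizer argument in Proposition~\ref{prop:length} is modelled on one in \cite{Reid}.

We do not know whether a $1$-distal action on $G/K$ always forces $K \ge D_G(H)$, even for t.d.l.c.\ groups (compare \cite[\S1.4]{ReidFlat}). Corollary~\ref{cor:covolume} shows that it does when $G$ is second-countable and $K$ has finite covolume.

\begin{notn}
Throughout, $G$ is a locally compact Hausdorff group with identity component $G^\circ$, and $H$, $S$, $K$ and $o$ are as above. Equicontinuity of $S$ means that for every identity neighbourhood $U$ there is another, $W$, with $s(W) \subseteq U$ for all $s \in S$. This property passes to each power $S^n$, and to the actions on invariant closed subgroups and quotient groups. Note that $H$ is $1$-equicontinuous on $G/K$ exactly when $o$ has a base of compact $H$-invariant neighbourhoods. Lie groups may have any number of components. The modular function of $G$ is $\Delta_G$.
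\end{notn}

\section{Structure of the residuals}

\subsection{Preliminaries on co-Lie subgroups}

We use the following standard facts (see \cite{MZ} and \cite{Iwasawa}). Every identity neighbourhood of a locally compact group contains a compact co-Lie subgroup, which can be chosen normal if the group is compact. A connected locally compact group has a largest compact normal subgroup, and the quotient is a Lie group. A locally compact extension of a Lie group by a Lie group is a Lie group.

Say that $L \le G$ \defbold{contains all small subgroups} if there is an identity neighbourhood $W$ such that every subgroup contained in $W$ is contained in $L$.

\begin{lem}\label{lem:colie}\
\begin{enumerate}[(i)]
\item A closed subgroup $L$ with open normalizer is co-Lie if and only if it contains all small subgroups. In this case $G^\circ L$ is open.
\item If $L \le L'$ are co-Lie, there is a natural surjection $\mf{q}_L \to \mf{q}_{L'}$. It commutes with every automorphism of $G$ that preserves $L$ and $L'$.
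\item Finite intersections and open subgroups of co-Lie subgroups are co-Lie. Finite intersections and open $H$-invariant subgroups of neutral subgroups are neutral, and likewise for bounded subgroups.
\item Let $O$ be an open $H$-invariant subgroup of $G$ and let $N$ be a closed normal $H$-invariant subgroup of $O$. Then $\Lambda_G(H)$ lies in the preimage of $\Lambda_{O/N}(H)$, and likewise for $D$ and $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Lie groups have no small subgroups, so the condition is necessary. If it holds, then $L$ contains a compact co-Lie subgroup $N$. Put $O = \N_G(N) \cap \N_G(L)$. The open subgroup $OL/L$ of $Q_L$ is a quotient of the Lie group $O/N$, so $Q_L$ is a Lie group. The image of $G^\circ$ in $Q_N^\circ$ is dense, and it is closed because $N$ is compact. Hence $G^\circ N$ is open.

(ii) Put $O = \N_G(L) \cap \N_G(L')$ and take the differential of the open homomorphism $O/L \to Q_{L'}$.

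(iii) If $L_1$ and $L_2$ are co-Lie, then so is $L_1 \cap L_2$ by (i), and $\mf{q}_{L_1 \cap L_2}$ embeds in $\mf{q}_{L_1} \oplus \mf{q}_{L_2}$. Now let $L'$ be open in a co-Lie subgroup $L$. Then $L'$ contains all small subgroups, so $G^\circ L'$ is open. The $G^\circ$-conjugates of any $x \in L'$ form a connected subset of $L$, and so lie in $L'$. Thus $\N_G(L')$ is open and $L'$ is co-Lie. Since $L/L'$ is discrete, $\mf{q}_{L'} \to \mf{q}_L$ is an isomorphism.

(iv) The preimage of a co-Lie subgroup of $O/N$ is co-Lie in $G$, with the same Lie algebra.
\end{proof}

\begin{lem}\label{lem:lie}
Let $Q$ be a Lie group, with a norm on its Lie algebra $\mf{q}$.
\begin{enumerate}[(i)]
\item A set of automorphisms of $Q$ is equicontinuous if and only if its set of differentials is bounded.
\item Suppose that $H$ acts on $Q$, with $S$ equicontinuous and all eigenvalues on $\mf{q}$ of modulus $1$. Then $H$ acts distally on $Q$, and there are $c \ge 1$ and an integer $d \ge 0$ such that $\|dh\| \le cn^d$ for all $n \ge 1$ and $h \in S^n$.
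\end{enumerate}
\end{lem}

\begin{proof}
(i) Sufficiency is clear. Write $B_r$ for the open ball of radius $r$, and choose $r$ so that $\exp$ is injective on $B_{2r}$. If $t(\exp B_\varepsilon) \subseteq \exp B_r$, then $dt(B_\varepsilon)$ contains no vector of norm $r$, so $\|dt\| \le r/\varepsilon$.

(ii) By \cite[Theorem~1.1]{AbelsLie} and \cite{AbelsAffine}, the eigenvalue condition is equivalent to distality on $Q^\circ$. An orbit accumulating at the identity must lie in $Q^\circ$, so $H$ is distal on $Q$. By \cite{CG} (see also \cite{AbelsAffine}), $H$ preserves a flag in $\mf{q}$ and an inner product on each successive quotient. In a suitable basis, each $ds$ with $s \in S$ is therefore the sum of an orthogonal block diagonal matrix and a strictly block triangular matrix, and by (i) the latter has norm at most some constant $b$. Expanding a product of $n$ such sums gives the bound $\sum_{j \le \dim \mf{q}} \binom{n}{j} b^j$.
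\end{proof}

\subsection{Approximation of the residuals}

Near the trivial coset, a generator cannot jump across a sufficiently wide annulus. This gives a way to cut invariant sets down to small ones.

\begin{lem}\label{lem:annulus}
Let $\mc{X}$ be a downward directed family of closed $H$-invariant subsets of $G/K$, such that $o$ is an isolated point of $\bigcap \mc{X}$. Let $\Omega$ be a neighbourhood of $o$. Then there are $X \in \mc{X}$ and a compact $H$-invariant set $A$, open in $X$, with $o \in A \subseteq \Omega \cap X$.
\end{lem}

\begin{proof}
We may assume that $\Omega$ is compact and meets $\bigcap\mc{X}$ only in $o$. Choose an open neighbourhood $\Omega_1$ of $o$ with $S\Omega_1 \subseteq \Omega$. Some $X \in \mc{X}$ misses the compact set $\Omega \smallsetminus \Omega_1$. Then $A = X \cap \Omega = X \cap \Omega_1$ is compact and open in $X$, and $SA \subseteq A$.
\end{proof}

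\begin{cor}\label{cor:smaller}
Suppose that $H$ is $1$-equicontinuous on $G/K$ and on $G/K'$. Then it is $1$-equicontinuous on $G/K_1$ for every open $H$-invariant subgroup $K_1$ of $K \cap K'$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:annulus} to the preimages in $G/K_1$ of the closed invariant neighbourhoods of the base point in $G/K \times G/K'$. Their intersection is the discrete set $(K \cap K')/K_1$.
\end{proof}

\begin{prop}\label{prop:approx}
Let $\mc{F}$ be the family of $H$-invariant co-Lie subgroups, of neutral subgroups or of bounded subgroups, and let $R = \bigcap \mc{F}$. There is an open $H$-invariant subgroup $O$ such that, for every identity neighbourhood $U$, the set $UR$ contains a member of $\mc{F}$ that is normal in $O$.

Consequently $\N_G(R)$ is open, and $K \ge R$ if and only if every set $UK$ contains a member of $\mc{F}$.
\end{prop}

\begin{proof}
Given $U$, apply Lemma~\ref{lem:annulus} in $G/R$ to the sets $L/R$ with $L \in \mc{F}$. We obtain $L \in \mc{F}$ and a compact open $H$-invariant subset $A$ of $L/R$, with $o \in A \subseteq UR/R$. The stabilizer of $A$ in $L$ is open in $L$, $H$-invariant and contained in $UR$. It belongs to $\mc{F}$ by Lemma~\ref{lem:colie}(iii). So every set $UR$ contains a member of $\mc{F}$.

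In particular we can fix $L_0 \in \mc{F}$ with $L_0/R$ compact. Put $O = G^\circ L_0$. Let $L \in \mc{F}$ with $L \le L_0$, and let $L^*$ be the intersection of the $L_0$-conjugates of $L$. There are only finitely many of these, since $\N_{L_0}(L)$ is open and cocompact in $L_0$. Thus $L^*$ is an $H$-invariant co-Lie subgroup, normal in $O$. It remains to show that $L^*$ is neutral or bounded if $L$ is.

Fix a norm on $\mf{q}_L$, let $\pi: \mf{q}_{L^*} \to \mf{q}_L$ be the natural map, and set
\[
\|X\|_* = \sup_{t \in L_0}\|\pi(\Ad(t)X)\| \qquad (X \in \mf{q}_{L^*}).
\]
The supremum is finite, because $\pi \circ \Ad(l) = \pi$ for $l \in L$ and $L$ is cocompact in $L_0$. If it is zero, then every $L_0$-conjugate of $\exp(\bR X)$ lies in $L/L^*$, so $X = 0$. Hence $\|\cdot\|_*$ is a norm. Since $H$ preserves $L_0$ and commutes with $\pi$, the operator norm of each $h \in H$ on $\mf{q}_{L^*}$ is at most its operator norm on $\mf{q}_L$. This deals with boundedness, and also with neutrality, by considering the spectral radii of $h$ and $h\inv$.
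\end{proof}

\subsection{Dynamics modulo the residuals}

\begin{prop}\label{prop:sufficient}
If $K \ge D_G(H)$, then $H$ is polynomially equicontinuous on a neighbourhood of $o$. If $K \ge M_G(H)$, then $H$ is N-equicontinuous on $G/K$.
\end{prop}

\begin{proof}
Let $R$ be the residual in question. Given $U$, choose an identity neighbourhood $U_1$ with $U_1^2 \subseteq U$, and a neutral, respectively bounded, subgroup $L \subseteq U_1R$. On $\mf{q}_L$ we have $\|dh\| \le cn^d$ for $h \in S^n$, with $c \ge 1$, and with $d = 0$ in the bounded case. Choose $r$ so that $\exp$ is injective on $B_{2r}$ and $\exp B_r$ lies in the image of $U_1 \cap \N_G(L)$. Put $\varepsilon = r/c$, and let $W \subseteq \N_G(L)$ be the preimage of $\exp B_\varepsilon$.

Let $w \in W_{[n^d]}$ have image $\exp X$, where $X \in B_\varepsilon$. By induction and injectivity, $jX \in B_\varepsilon$ for all $j \le n^d$. Hence $dh(X) \in B_r$ for $h \in S^n$, and so $h(w) \in U_1L \subseteq UR$. For $x \in \N_G(R)$ it follows that
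\[
h(wx)K \subseteq URh(x)K = Uh(x)K.
\]
This proves both statements on the open set $\N_G(R)o$.
\end{proof}

\begin{lem}\label{lem:distal}
Let $G_1$ be a closed $H$-invariant subgroup such that $H$ acts distally on $G/G_1$. Then $H$ acts distally on $G/D_{G_1}(H)$. In particular, $H$ acts distally on $G/D_G(H)$.
\end{lem}

\begin{proof}
It suffices to prove distality on $G/L$ for each neutral subgroup $L$ of $G_1$. Suppose that the nets $h_i(x)L$ and $h_i(y)L$ have a common limit. Then $g = x\inv y \in G_1$. After passing to a subnet, there are $k_i,k_i' \in L$ with $k_ih_i(g)k_i' \to 1$. The group $\N_{G_1}(L)$ is open in $G_1$, is $H$-invariant and contains $L$, so it contains $g$. The orbit of $gL$ accumulates at the identity of $\N_{G_1}(L)/L$, so $g \in L$ by Lemma~\ref{lem:lie}(ii).
\end{proof}

\section{Distal coset actions}

\subsection{Preliminaries on orbit closures}

The first lemma is the classical Auslander--Ellis argument; see \cite{Auslander}.

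\begin{lem}\label{lem:ellis}
Let $H$ act on a compact Hausdorff space $X$, let $Z$ be closed and invariant, and suppose that $\ol{Hy}$ meets $Z$. Then the pointwise closure of $H$ in $X^X$ contains an idempotent $u$ with $u(y) \in Z$. Consequently, an N-distal action on $G/K$ is non-attracting.
\end{lem}

\begin{proof}
The elements $p$ of the closure with $p(y) \in Z$ form a nonempty compact right topological semigroup, and such a semigroup contains an idempotent. For the second statement, let $X$ be the one-point compactification of $G/K$, and let $Z$ be a compact invariant set of distal points. The orbit of $(y,u(y))$ accumulates at $(u(y),u(y))$, so $y = u(y) \in Z$.
\end{proof}

For a compact set $A \subseteq G/K$, write
\[
A_n = \{y \mid S^ny \subseteq A\}, \qquad A_\infty = \bigcap_n A_n.
\]
The set $A_\infty$ is compact and $H$-invariant. If $A_n = A_{n+1}$, then $SA_n \subseteq A_n$, so $A_n = A_\infty$.

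\begin{lem}\label{lem:escape}
Let $y_n \in S^{n+1}A_n$ for each $n$, and let $y$ be a cluster point of $(y_n)$. Then $\ol{Hy}$ meets $A_\infty$.
\end{lem}

\begin{proof}
Fix $m$. For $n \ge m$ we have $S^{n-m}A_n \subseteq A_m$, so $y \in \ol{S^{m+1}A_m}$. Given an identity neighbourhood $U$, choose $W$ with $h(W) \subseteq U$ for all $h \in S^{m+1}$. Then $y \in Wh(A_m)$ for some $h \in S^{m+1}$, and hence $h\inv(y) \in UA_m$. Since $A_m$ is compact and $U$ is arbitrary, $\ol{Hy}$ meets $A_m$. The result follows by compactness.
\end{proof}

We shall treat conditions (ii) and (iv) of Theorem~\ref{thm:A} together, by means of the following notion.

\begin{defn}
The action of $H$ on $G/K$ is \defbold{tame} if it is non-attracting or satisfies the following condition:
\begin{itemize}
\item[$(*)$] for every identity neighbourhood $U$ there is a compact co-Lie subgroup $N$ such that $h(N) \subseteq UK$ for all $h \in H$.
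\end{itemize}
\end{defn}

A subgroup contained in $W$ is contained in every $W_{[m]}$. So $(*)$ holds if $H$ is subexponentially $1$-equicontinuous, and in particular if $H$ is $1$-equicontinuous. For t.d.l.c.\ groups, $(*)$ is the same as $1$-equicontinuity.

\begin{lem}\label{lem:inherit}
Suppose that the action on $G/K$ is tame, and let $U$ be a sufficiently small compact identity neighbourhood. Let $L \subseteq UK$ be a closed $H$-invariant subgroup with open normalizer $O$, and put $K' = \ol{L(K \cap O)}$. Then $K' \subseteq UK$. The action on the coset space $(O/L)/(K'/L)$ is non-attracting if the action on $G/K$ is, and satisfies $(*)$ if the action on $G/K$ does.
\end{lem}

\begin{proof}
The set $UK$ is closed, so it contains $K'$. Identify $O/(K \cap O)$ with the clopen subset $Oo$ of $G/K$. The fibre $K'o$ of the map $p: Oo \to O/K'$ is a closed subset of $Uo$, so $p$ is proper.

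Suppose that the action is non-attracting, with neighbourhood $\Omega$, and that $Uo \subseteq \Omega$. The complement $\Omega'$ of $p(Oo \smallsetminus \Omega)$ is an open neighbourhood of $p(o)$. Let $Z \subseteq \Omega'$ be compact and invariant, and suppose that $\ol{Hp(y)} = p(\ol{Hy})$ meets $Z$. Then $\ol{Hy}$ meets the compact invariant set $p\inv(Z) \subseteq \Omega$, so $p(y) \in Z$.

Suppose instead that $(*)$ holds, and choose $N$ for an identity neighbourhood $U' \subseteq O$. Replacing $N$ by $N \cap O$, we have $h(N) \subseteq U'(K \cap O)$ for all $h \in H$. Then $NL/L$ is the required compact co-Lie subgroup of $O/L$.
\end{proof}

\subsection{Totally disconnected groups}

An \defbold{invariant length} on $G$ is a continuous $H$-invariant function $\ell: G \to [0,\infty)$ such that $\ell(1) = 0$, $\ell(x\inv) = \ell(x)$ and $\ell(xy) \le \ell(x)+\ell(y)$. Let $E_G(H)$ be the common zero set of the invariant lengths; it is a closed $H$-invariant subgroup. The functions $\ell(x\inv y)$ define continuous $H$-invariant pseudometrics that separate the points of $G/E_G(H)$, so $H$ acts distally on this space.

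\begin{lem}\label{lem:measure}
If $H$ is $1$-equicontinuous on $G/K$, and $\Delta_G$ and $\Delta_K$ agree on $K$, then $K \ge E_G(H)$.
\end{lem}

\begin{proof}
There is a $G$-invariant Radon measure $\mu$ on $G/K$, unique up to a scalar. Each $h \in H$ therefore multiplies $\mu$ by a constant. Let $A \subseteq Uo$ be a compact invariant neighbourhood of $o$. As $0 < \mu(A) < \infty$, all these constants are $1$. So $\ell(g) = \mu(gA \mathbin{\triangle} A)$ is an invariant length. If $\ell(g) = 0$, then $gA$ meets $A$, so $g \in UKU\inv$. Since $U$ is arbitrary, $E_G(H) \le K$.
\end{proof}

The first half of the next proof is essentially Reid's argument. The second half shows that $1$-equicontinuity is enough.

\begin{prop}\label{prop:tdlc}
If $G$ is totally disconnected and the action on $G/K$ is tame, then for every identity neighbourhood $U$, the set $UK$ contains an open $H$-invariant subgroup.
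\end{prop}

\begin{proof}
Suppose that the action is non-attracting, with neighbourhood $\Omega$. We may assume that $U$ is a compact open subgroup with $Uo \subseteq \Omega$. Choose an open subgroup $V$ with $s(V) \le U$ for all $s \in S$, and put $A = Vo$. If $A_n \ne A_{n+1}$ for all $n$, we can choose $y_n \in S^{n+1}A_n \smallsetminus A$. These points lie in $SA \subseteq Uo$, so they have a cluster point $y$ in the compact set $Uo \smallsetminus A$. By Lemma~\ref{lem:escape} and the hypothesis, $y \in A_\infty \subseteq A$, a contradiction. Thus $A_\infty = A_n$ for some $n$. The stabilizer of $A_\infty$ in $G$ is $H$-invariant and lies in $VK$. It is open, since it contains $\bigcap_{h \in S^n}h\inv(V)$.

Now suppose that $H$ is $1$-equicontinuous. The subgroup $K_1 = \ker\Delta_K \cap \ker\Delta_G$ is $H$-invariant, and it is open in $K$ because it contains every compact subgroup of $K$. By Corollary~\ref{cor:smaller} and Lemma~\ref{lem:measure}, $E_G(H) \le K_1$. The action on $G/E_G(H)$ is distal, so the first paragraph applies to it and gives the result.
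\end{proof}

\subsection{Invariant co-Lie subgroups}

We pass to general $G$ in two steps. If $G^\circ$ is a Lie group, the small subgroups of $G$ define a finer, totally disconnected topology.

\begin{prop}\label{prop:lie_component}
If $G^\circ$ is a Lie group and the action on $G/K$ is tame, then $K \ge \Lambda_G(H)$.
\end{prop}

\begin{proof}
Choose a compact co-Lie subgroup $N$ with $N \cap G^\circ = \triv$. Then $N$ is profinite and commutes with $G^\circ$. Each open subgroup $V$ of $N$ contains all small subgroups of $G$. Hence for every equicontinuous set $T \subseteq \Aut(G)$ there is an open subgroup $V'$ of $N$ with $t(V') \le V$ for all $t \in T$. Applying this to single inner automorphisms, we see that the open subgroups of $N$ form a base at the identity for a finer group topology on $G$. Call the resulting t.d.l.c.\ group $G^\delta$. Taking $T = S$ shows that $S$ is equicontinuous on $G^\delta$.

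We claim that the action on $G^\delta/K$ is tame. The non-attracting property pulls back along the continuous equivariant bijection $G^\delta/K \to G/K$. Suppose that $(*)$ holds on $G/K$, and let $V$ be any open subgroup of $N$ with $s(V) \le N$ for all $s \in S$. The set $No \smallsetminus Vo$ is compact, so there is an identity neighbourhood $U$ in $G$ with $Uo \cap No \subseteq Vo$. By $(*)$ there is an open subgroup $V'$ of $V$ with $H(V'o) \subseteq Uo$. Since $S(Vo) \subseteq No$, induction gives $S^n(V'o) \subseteq Vo$ for all $n$. So $H$ is $1$-equicontinuous on $G^\delta/K$, proving the claim.

Let $V$ be open in $N$. By Proposition~\ref{prop:tdlc}, there is an open subgroup $V'$ of $N$ such that $\langle h(V') \mid h \in H\rangle \subseteq VK$. The closure $L$ of this group in $G$ is $H$-invariant and lies in $VK$. It commutes with $G^\circ$, so it is normalized by the open subgroup $G^\circ V'$. By Lemma~\ref{lem:colie}(i), $L$ is co-Lie. Thus $\Lambda_G(H) \subseteq VK$ for every $V$, as required.
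\end{proof}

The other step deals with compact normal subgroups, which may be connected and of infinite dimension. Here the absence of small subgroups in a Lie group does the work that open subgroups did in Proposition~\ref{prop:tdlc}.

\begin{prop}\label{prop:compact}
Suppose that the action on $G/K$ is tame. Let $C$ be a compact normal $H$-invariant subgroup of $G$ and let $U$ be an identity neighbourhood. Then $C$ has a closed normal $H$-invariant subgroup $C_1 \subseteq UK$ such that $C/C_1$ is a Lie group and $\N_G(C_1)$ is open.
\end{prop}

\begin{proof}
Let $P$ be the largest normal subgroup of $C$ contained in $K$. Choose a closed normal subgroup $N_0 \subseteq U$ of $C$ with Lie quotient, and put
\[
A = N_0P, \qquad C_1 = \bigcap_{h \in H}h(A).
\]
Since $C/A$ is a Lie group, $A$ has an open neighbourhood $\Theta$ in $C$ such that every subgroup contained in $\Theta$ lies in $A$. We first show that $C/C_1$ is a Lie group.

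Suppose that the action is non-attracting. Form the sets $A_n$ for the action of $H$ on $C$, so that $C_1 = A_\infty$. Each $A_n$ is a closed normal subgroup of $C$. As $S^n$ is equicontinuous, $A_n$ contains all small subgroups of $C$, so $C/A_n$ is a Lie group. It is therefore enough to show that $A_n = A_{n+1}$ for some $n$.

If not, then for each $n$ there is $h \in S^{n+1}$ with $h(A_n) \nleq A$. Since $h(A_n)$ is a subgroup, it contains some $y_n \notin \Theta$. Let $y \in C \smallsetminus \Theta$ be a cluster point of $(y_n)$. By Lemmas~\ref{lem:escape} and~\ref{lem:ellis}, there is an idempotent $u$ in the pointwise closure of $H$ in $C^C$ with $u(y) \in C_1$. Being a pointwise limit of automorphisms, $u$ is an endomorphism of the abstract group $C$. Its kernel contains $yu(y)\inv$. Every $x \in \ker u$ has $1 \in \ol{Hx}$, and so lies in $K$ by the non-attracting property with $Z = \{o\}$. As $\ker u$ is normal in $C$, it follows that $\ker u \le P$. Hence $y \in PC_1 \le A$, a contradiction.

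Suppose instead that $(*)$ holds. For a compact identity neighbourhood $U'$, let $X_{U'}$ be the set of elements of $C$ all of whose $C$-conjugates lie in $U'K$. These compact sets are downward directed with intersection $P$, so we can fix $U'$ with $X_{U'} \subseteq \Theta$. By $(*)$, there is a closed normal subgroup $N$ of $C$ with Lie quotient such that $h(N) \subseteq U'K$ for all $h \in H$. Each $h(N)$ is normal in $C$, so it lies in $X_{U'}$, and hence in $A$. Thus $N \le C_1$, and again $C/C_1$ is a Lie group.

Finally, $C_1$ has an open neighbourhood $\Theta_1$ in $C$ all of whose subgroups lie in $C_1$. By compactness, $gC_1g\inv$ and $g\inv C_1g$ lie in $\Theta_1$ for all $g \in G$ near the identity. So $\N_G(C_1)$ is open.
\end{proof}

\begin{thm}\label{thm:tame}
If the action on $G/K$ is tame, then $K \ge \Lambda_G(H)$.
\end{thm}

\begin{proof}
Let $U$ be a small compact identity neighbourhood. Apply Proposition~\ref{prop:compact} to the largest compact normal subgroup $C$ of $G^\circ$, and put $O = \N_G(C_1)$. The identity component $G^\circ/C_1$ of $O/C_1$ is a Lie group, since $G^\circ/C$ and $C/C_1$ are. Let $K'$ be as in Lemma~\ref{lem:inherit}, with $L = C_1$. Proposition~\ref{prop:lie_component} gives $\Lambda_{O/C_1}(H) \le K'/C_1$. By Lemma~\ref{lem:colie}(iv), $\Lambda_G(H) \le K' \subseteq UK$. Now let $U$ shrink.
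\end{proof}

\subsection{A characterization of polynomial equicontinuity}\label{sec:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:approx}, (v) and (vi) are equivalent and $D_G(H)$ has open normalizer. By Lemma~\ref{lem:distal}, $H$ is distal on $G/D_G(H)$, so (vi) implies (iii). Lemma~\ref{lem:ellis} shows that (iii) implies (iv), and Proposition~\ref{prop:sufficient} that (vi) implies (i).

To see that (i) implies (ii), take $W$ and $d$ from (i) and let $\lambda > 1$. Choose an integer $c$ with $n^d \le c\lfloor\lambda^n\rfloor$ for all $n \ge 1$, and an identity neighbourhood $W'$ with $(W')^c \subseteq W$. Then $W'_{[\lambda^n]} \subseteq W_{[n^d]}$.

It remains to deduce (v) from each of (ii) and (iv). In case (iv) we may assume that $K = K_0$, so in both cases the action on $G/K$ is tame. Let $U$ be a small compact identity neighbourhood. By Theorem~\ref{thm:tame} and Proposition~\ref{prop:approx}, there is an $H$-invariant co-Lie subgroup $L \subseteq UK$. Let $O$ and $K'$ be as in Lemma~\ref{lem:inherit}. For $h \in H$, write
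\[
\mf{q}_L = \mf{q}^-_h \oplus \mf{q}^0_h \oplus \mf{q}^+_h
\]
according to whether the eigenvalues of $dh$ have modulus less than, equal to or greater than $1$.

We claim that $\exp X \in K'/L$ for all $X \in \mf{q}^-_h$. In case (iv) this follows from Lemma~\ref{lem:inherit}, since $h^n(\exp X) \to 1$.

In case (ii), choose $r \ge 1$ with $h \in S^r$, and then $\lambda > 1$ with $\lambda^{rn}dh^n(X) \to 0$. Let $U' \subseteq O$ be an identity neighbourhood and let $W$ be given by (ii) for $U'$ and $\lambda$. Choose a compact co-Lie subgroup $N \le L$ and a ball $B$ about $0$ in $\mf{q}_N$, so small that the preimage of $\exp B$ in $\N_G(N)$ lies in $W \cap O$. Let $\sigma$ be a linear section of $\mf{q}_N \to \mf{q}_L$, and let $w_n \in \N_G(N)$ be a lift of $\exp\sigma(dh^n(X))$. For large $n$ we have $w_n \in W_{[\lambda^{rn}]} \cap O$, and hence
\[
h^{-n}(w_n) \in U'K \cap O \subseteq U'K'.
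\]
The image of $h^{-n}(w_n)$ in $Q_L$ is $\exp X$. As $U'$ is arbitrary, the claim follows.

Applying the claim to $h$ and $h\inv$, we see that the Lie algebra of $K'/L$ contains the subalgebra $\mf{j}_h$ generated by $\mf{q}^-_h$ and $\mf{q}^+_h$. This subalgebra is an ideal of $\mf{q}_L$, because $[\mf{q}^0_h,\mf{q}^\pm_h] \subseteq \mf{q}^\pm_h$. So $\mf{j} = \sum_{h \in H}\mf{j}_h$ is an $H$-invariant ideal. Let $L'/L$ be the closure of the corresponding connected subgroup of $Q_L$. Then $L'$ is $H$-invariant and co-Lie, and $\mf{q}_{L'}$ is a quotient of $\mf{q}_L/\mf{j}$. Hence $L'$ is neutral. Since $L' \le K' \subseteq UK$, this proves (v).
\end{proof}

\section{Equicontinuous coset actions}

\subsection{Invariant lengths}

\begin{prop}\label{prop:length}
Every invariant length on $G$ vanishes on $M_G(H)$.
\end{prop}

\begin{proof}
Put $E = E_G(H)$. As $\ell$ ranges over the invariant lengths, the sets $\{gE \mid \ell(g) \le 1\}$ form a downward directed family of closed invariant neighbourhoods of $o$ in $G/E$, with intersection $\{o\}$. By Lemma~\ref{lem:annulus}, $H$ is $1$-equicontinuous on $G/E$. In particular there are a symmetric identity neighbourhood $W$ and a compact set $F$ such that $h(W) \subseteq FE$ for all $h \in H$.

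Let $g \in W$ and let $\ell$ be an invariant length. Since $\ell$ is constant on double cosets of $E$,
\[
\ell'(x) := \sup_{h \in H}\ell\bigl(h(g)\inv xh(g)\bigr) \le \sup_{f \in F}\ell(f\inv xf).
\]
Thus $\ell'$ is finite and tends to $0$ at the identity. It is symmetric, subadditive and $H$-invariant, so it is an invariant length and vanishes on $E$. Hence $g\inv Eg \le E$ for all $g \in W$, and $\N_G(E)$ is open.

Now $H$ is equicontinuous on the group $G_1 = \N_G(E)/E$. By Theorem~\ref{thm:tame}, the $H$-invariant co-Lie subgroups of $G_1$ have trivial intersection. They are all bounded, by Lemma~\ref{lem:lie}(i). So $M_{G_1}(H) = \triv$, and $M_G(H) \le E$ by Lemma~\ref{lem:colie}(iv).
\end{proof}

Together with Lemma~\ref{lem:measure}, this gives the implication from (ii) to (iv) in Theorem~\ref{thm:B} whenever $G/K$ has an invariant measure. In a t.d.l.c.\ group we could arrange this by passing to an open subgroup of $K$. For Lie groups a different argument is needed.

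\subsection{Lie groups}

The parabolic case of the next lemma is close to A.~Zimmer's theorem that the automorphism group of a proper domain in a flag manifold acts properly \cite{Zimmer}. We give a direct proof.

\begin{lem}\label{lem:simple}
Let $\Sigma$ be a connected simple Lie group with trivial centre and Lie algebra $\mf{s}$. Let $\mf{k} \le \mf{s}$ be a subalgebra with normalizer $B$ in $\Sigma$. Suppose that some subgroup $\Gamma \le B$ with noncompact closure is $1$-equicontinuous on $\Sigma/B$. Then $\mf{k} = 0$ or $\mf{k} = \mf{s}$.
\end{lem}

\begin{proof}
The group $B$ has finite index in the real points of an algebraic group. Suppose first that its unipotent radical is trivial. Then $B$ is unimodular, so $\Sigma/B$ has an invariant measure. By the Howe--Moore theorem \cite{HM}, every $\Gamma$-fixed vector in $L^2(\Sigma/B)$ is fixed by $\Sigma$. Applying this to the indicator functions of arbitrarily small compact invariant neighbourhoods of the trivial coset gives $B = \Sigma$. Thus $\mf{k}$ is an ideal.

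Otherwise $B$ normalizes a nontrivial unipotent subgroup, so it lies in a proper parabolic subgroup $P$ by \cite[Proposition~3.1]{BT}. Then $\Gamma$ is $1$-equicontinuous on $\Sigma/P$, and we shall derive a contradiction.

Take a minimal parabolic subgroup in $P$, with split torus $A = \exp\mf{a}$, closed positive chamber $A^+$ and opposite unipotent group $N^-$. Choose a sequence $\gamma_n \to \infty$ in $\Gamma$, with Cartan decompositions $\gamma_n = c_na_nc_n'$, where $a_n \in A^+$. We may assume that $(c_n)$ converges and that $c_n' \to c'$. By the Bruhat decomposition, $c'o = uz$, where $u \in N^-$ and $z = wP$ for some $w \in \N_\Sigma(A)$. The elements $u_n = a_nua_n\inv$ are bounded. Put $b_n = (c_n')\inv u$ and $d_n = c_nu_n$, and pass to a subsequence so that $b_n \to b$ and $d_n \to d$. Then
\[
bz = o, \qquad a_n = d_n\inv\gamma_nb_n.
\]
If $z_n \to z$, then $b_nz_n \to o$, so $a_nz_n \to d\inv o$ by $1$-equicontinuity. Taking $z_n = z$ shows that $d\inv o = z$. In the same way $a_n\inv z_n = b_n\inv\gamma_n\inv d_nz_n \to z$.

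Let $\mf{n}_P$ be the Lie algebra of the unipotent radical of $P$, and let $\mf{n}_P^-$ be its opposite. The map $X \mapsto \exp(X)z$ identifies $\Ad(w)\mf{n}_P^-$ with a neighbourhood of $z$, equivariantly for $A$. By the previous paragraph, every root occurring in $\Ad(w)\mf{n}_P^-$ is therefore bounded on $(\log a_n)$. These roots span $\mf{a}^*$: an element of $\mf{a}$ on which they vanish centralizes $\Ad(w)\mf{n}_P^-$ and $\Ad(w)\mf{n}_P$, and the subalgebra these generate is a nonzero ideal, hence all of $\mf{s}$. So $(a_n)$ is bounded, a contradiction.
\end{proof}

\begin{prop}\label{prop:lie_SIN}
If $G$ is a Lie group and $H$ is $1$-equicontinuous on $G/K$, then $K \ge M_G(H)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:colie}(iv) we may assume that $G$ is connected. Put $M = M_G(H)$ and $K_1 = (K \cap M)^\circ$. By Proposition~\ref{prop:sufficient} and Corollary~\ref{cor:smaller}, $H$ is $1$-equicontinuous on $G/K_1$. In view of Lemma~\ref{lem:measure} and Proposition~\ref{prop:length}, it suffices to show that $\Delta_G$ and $\Delta_{K_1}$ are trivial on $K_1$. Let $\mf{k} \le \mf{g}$ be the Lie algebras of $K_1 \le G$, and let $\mf{r}$ be the solvable radical of $\mf{g}$.

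There is a normal subgroup $H'$ of finite index in $H$ that acts by inner automorphisms on $\mf{g}/\mf{r}$. Let $\pi: \mf{g} \to \mf{s}$ be the projection to a simple factor of $\mf{g}/\mf{r}$, let $\Sigma$ be the connected adjoint group of $\mf{s}$, and let $\Gamma$ be the image of $H'$ in $\Sigma$. If $\ol{\Gamma}$ is compact, then $H$ acts boundedly on the sum of the $H$-translates of $\mf{s}$. The kernel of the action of $G$ on this sum is then a bounded subgroup, so it contains $M$, and $\pi(\mf{k}) = 0$. If $\ol{\Gamma}$ is not compact, let $B$ be the normalizer of $\pi(\mf{k})$ in $\Sigma$. Then $\Gamma \le B$, and the natural map $G/K_1 \to \Sigma/B$ is open and $H'$-equivariant, so Lemma~\ref{lem:simple} applies. In all cases $\pi(\mf{k})$ is $0$ or $\mf{s}$. It follows that the radical of $\mf{k}$ lies in $\mf{r}$.

For each composition factor $V$ of the $G$-module $\mf{g} \otimes \mathbb{C}$, put $\delta_V(g) = \log|\det(\Ad(g)|_V)|$. The group $H$ permutes these finitely many homomorphisms, so their common kernel is a bounded subgroup. Hence they vanish on $K_1$, and $\Delta_G$ is trivial on $K_1$. The radical $\mf{r}$ acts on each $V$ by scalars. So for $X \in \mf{k} \cap \mf{r}$, all eigenvalues of $\ad X$ are purely imaginary, and the real number $\mathrm{tr}(\ad X|_{\mf{k}})$ is zero. This trace also vanishes on a Levi subalgebra of $\mf{k}$. Thus $K_1$ is unimodular.
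\end{proof}

\subsection{The general case}\label{sec:proofB}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:approx}, (iii) and (iv) are equivalent and $M_G(H)$ has open normalizer. By Proposition~\ref{prop:sufficient}, (iv) implies (i), and clearly (i) implies (ii).

Assume (ii) and let $U$ be a compact identity neighbourhood. By Theorem~\ref{thm:tame} and Proposition~\ref{prop:approx}, there is an $H$-invariant co-Lie subgroup $L \subseteq UK$. Put $O = \N_G(L)$ and $K' = \ol{L(K \cap O)} \subseteq UK$. The map $Oo \to O/K'$ is open and equivariant, so $H$ is $1$-equicontinuous on $Q_L/(K'/L)$. By Proposition~\ref{prop:lie_SIN} and Lemma~\ref{lem:colie}(iv), $M_G(H) \le K' \subseteq UK$. As $U$ is arbitrary, (iv) follows.
\end{proof}

\section{Consequences and examples}

\subsection{The Mautner phenomenon}\label{sec:mautner}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
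A compact subset of $G$ acts equicontinuously by conjugation, so the preceding results apply to $H$.

(i) If $H$ fixes $x$, then the distance from $gx$ to $x$ is an invariant length. Apply Proposition~\ref{prop:length}.

(ii) Let $K$ be the pointwise stabilizer of $Z$, a closed $H$-invariant subgroup. For $g$ near the identity, $H$ is distal at every point of $gZ$. Take such a $g$, and suppose that $h_igh_i\inv K$ and $h_ig'h_i\inv K$ both converge to $cK$, for some $g' \in G$ and some net $(h_i)$ in $H$. Given $z \in Z$, pass to a subnet with $h_iz \to z' \in Z$. The evaluation map $G/K \times Z \to X$ is continuous, so $h_igz$ and $h_ig'z$ both converge to $cz'$. Hence $gz = g'z$ for every $z \in Z$, that is, $gK = g'K$. So $H$ is N-distal on $G/K$, and $K \ge D_G(H)$ by Theorem~\ref{thm:A}.
\end{proof}

\subsection{The distal residual}

By Theorem~\ref{thm:A}, $D_G(H)$ is the smallest closed invariant subgroup with distal coset space, which is called the distal residual in \cite{ReidFlat}. In the next corollary, the final statement of (iii) extends a theorem of Shah \cite{Shah} on generalized $\ol{FC}$-groups.

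\begin{cor}\label{cor:GY}
Let $D = D_G(H)$.
\begin{enumerate}[(i)]
\item $H$ acts distally on $G$ if and only if every identity neighbourhood contains a compact neutral subgroup. These subgroups can then be chosen normal in a single open $H$-invariant subgroup of $G$.
\item We have $D_D(H) = M_D(H) = D$.
\item If $N$ is a closed normal $H$-invariant subgroup of $G$, then $D_{G/N}(H) = \ol{DN}/N$. In particular, if $H$ acts distally on $G$, then it acts distally on $G/N$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Apply Theorem~\ref{thm:A} with $K = \triv$, together with Proposition~\ref{prop:approx}.

(ii) By Lemma~\ref{lem:distal}, $H$ is distal on $G/D_D(H)$. Hence $D \le D_D(H) \le M_D(H) \le D$.

(iii) Put $K = \ol{DN}$. By Lemma~\ref{lem:colie}(iv), $K/N \le D_{G/N}(H)$. For each compact identity neighbourhood $U$ there is a neutral subgroup $L \subseteq UK$. By Lemma~\ref{lem:colie}(i) and (ii), $\ol{LN}/N$ is a neutral subgroup of $G/N$, and it lies in $UK/N$. This gives the reverse inclusion.
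\end{proof}

\begin{cor}\label{cor:covolume}
Suppose that $G$ is second-countable and that $G/K$ has a finite $G$-invariant measure. If $H$ is $1$-distal on $G/K$, then $K \ge D_G(H)$.
\end{cor}

\begin{proof}
Put $D = D_G(H)$, $K_1 = K \cap \N_G(D)$ and $L = \ol{DK_1}$. Since $\N_G(D)$ is open, $K_1$ has finite covolume in $\N_G(D)$, and hence in $L$ \cite[Lemma~1.6]{Raghunathan}. The $L$-invariant probability measure $\mu$ on $L/K_1$ is unique, so it is $H$-invariant.

Let $A \subseteq L/K_1$ be an $H$-invariant Borel set. The invariant length $g \mapsto \mu(gA \mathbin{\triangle} A)$ on $D$ vanishes, by Proposition~\ref{prop:length} and Corollary~\ref{cor:GY}(ii). So the preimage of $A$ in $L$ is left $D$-invariant up to null sets. As $D$ is normal in $L$, it is also right invariant up to null sets under the dense subgroup $DK_1$, and so it is null or conull. Thus $H$ is ergodic on $L/K_1$, and some orbit is dense. By $1$-distality that orbit is $\{o\}$, so $L = K_1$.
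\end{proof}

\begin{ex}\label{ex}\
\begin{enumerate}[(i)]
\item For a hyperbolic automorphism of the torus $\mathbb{T}^2$, we have $\Lambda_G(H) = \triv$ and $D_G(H) = G$. For a shear of $\bR^2$, we have $D_G(H) = \triv$, while $M_G(H)$ is the fixed line. So the three residuals can differ, and one cannot take $d = 0$ in Theorem~\ref{thm:A}(i).
\item Let $G = \mathrm{SL}_2(\bR)$, let $K$ be the upper triangular subgroup, and let $H$ be generated by conjugation by a nontrivial unipotent element of $K$. Then $D_G(H) = \triv$, but every orbit on the projective line $G/K$ accumulates at $o$. So one cannot require $K_0 = K$ in Theorem~\ref{thm:A}.
\item Let $G = \prod_{n \ge 0}\mathbb{T}$, and let $H$ be generated by the automorphisms that add the $n$-th coordinate to the $0$-th, for $n \ge 1$. Then $H$ acts trivially on the $0$-th circle and on the quotient by it, so $H$ is distal on $G$. Every co-Lie subgroup contains all but finitely many coordinate circles, so every $H$-invariant one contains the $0$-th. Thus Theorem~\ref{thm:A} fails without equicontinuous generation, even when $G$ is compact, connected and abelian.
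\end{enumerate}
\end{ex}

\begin{thebibliography}{99}

\bibitem{AbelsAffine} H. Abels, Distal affine transformation groups, \emph{J. Reine Angew. Math.} 299/300 (1978), 294--300.

\bibitem{AbelsLie} H. Abels, Distal automorphism groups of Lie groups, \emph{J. Reine Angew. Math.} 329 (1981), 82--87.

\bibitem{Auslander} J. Auslander, \emph{Minimal flows and their extensions}, North-Holland, 1988.

\bibitem{AGW} J. Auslander, E. Glasner and B. Weiss, On recurrence in zero dimensional flows, \emph{Forum Math.} 19 (2007), 107--114.

\bibitem{BFGW} U. Bader, A. Furman, A. Gorodnik and B. Weiss, Rigidity of group actions on homogeneous spaces, III, arXiv:1201.5367.

\bibitem{BT} A. Borel and J. Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, \emph{Invent. Math.} 12 (1971), 95--104.

\bibitem{CM} P.-E. Caprace and N. Monod, Decomposing locally compact groups into simple pieces, \emph{Math. Proc. Cambridge Philos. Soc.} 150 (2011), 97--128.

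\bibitem{CG} J.-P. Conze and Y. Guivarc'h, Remarques sur la distalit\'e dans les espaces vectoriels, \emph{C. R. Acad. Sci. Paris S\'er. A} 278 (1974), 1083--1086.

\bibitem{HM} R. E. Howe and C. C. Moore, Asymptotic properties of unitary representations, \emph{J. Funct. Anal.} 32 (1979), 72--96.

\bibitem{Iwasawa} K. Iwasawa, On some types of topological groups, \emph{Ann. of Math.} 50 (1949), 507--558.

\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{Moore} C. C. Moore, The Mautner phenomenon for general unitary representations, \emph{Pacific J. Math.} 86 (1980), 155--169.

\bibitem{PS} R. Palit and R. Shah, Distal actions of automorphisms of nilpotent groups $G$ on $\mathrm{Sub}_G$ and applications to lattices in Lie groups, arXiv:1912.01446.

\bibitem{Raghunathan} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

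\bibitem{RS} C. R. E. Raja and R. Shah, Some properties of distal actions on locally compact groups, arXiv:1201.4287.

\bibitem{ReidFlat} C. D. Reid, Dynamics of flat actions on totally disconnected, locally compact groups, arXiv:1503.01863.

\bibitem{Reid} C. D. Reid, Distal actions on coset spaces in totally disconnected, locally compact groups, arXiv:1610.06696.

\bibitem{ReidEqui} C. D. Reid, Equicontinuity, orbit closures and invariant compact open sets for group actions on zero-dimensional spaces, arXiv:1710.00627.

\bibitem{Shah} R. Shah, Orbits of distal actions on locally compact groups, arXiv:1010.5735.

\bibitem{Wang} J. S. P. Wang, The Mautner phenomenon for $p$-adic Lie groups, \emph{Math. Z.} 185 (1984), 403--412.

\bibitem{Zimmer} A. Zimmer, Proper quasi-homogeneous domains in flag manifolds and geometric structures, \emph{Ann. Inst. Fourier} 68 (2018), 2635--2662.

\end{thebibliography}

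\end{document}
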